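\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\O}{\Omega}
\renewcommand{\o}{\omega}
\renewcommand{\d}{\delta}
\renewcommand{\r}{\rho}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rs}{\mathbb{R}^{n\times n}_{\mathrm{s}}}
\newcommand{\Rsd}{\mathbb{R}^{n\times n}_{\mathrm{s,d}}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
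\newcommand{\Diss}{\mathrm{Diss}}
\newcommand{\weakc}{\rightharpoonup}
\newcommand{\weaks}{\overset{*}{\rightharpoonup}}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}\newcommand{\bh}{\mathbf h}\newcommand{\bk}{\mathbf k}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}\newcommand{\bz}{\mathbf z}\newcommand{\bo}{\mathbf 0}
\newcommand{\bA}{\mathbf A}\newcommand{\bE}{\mathbf E}\newcommand{\bG}{\mathbf G}
\newcommand{\bI}{\mathbf I}\newcommand{\bM}{\mathbf M}\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bT}{\mathbf T}
\newcommand{\bS}{\boldsymbol\Sigma}\newcommand{\bX}{\boldsymbol\Xi}
\newcommand{\bxi}{\boldsymbol\xi}

\title{Quasistatic elastoplasticity via Peridynamics:\\
vanishing hardening and strong localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

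\begin{document}

\begin{abstract}
Kru\v{z}\'ik, Mora-Corral, and Stefanelli introduced a peridynamic model of
linearized elastoplasticity. They proved that it is well posed and that it
approaches classical elastoplasticity as the interaction range shrinks, provided
that the material hardens and that the kernels satisfy a monotonicity condition.

We remove both hypotheses. Without hardening, the nonlocal model still has a
unique evolution for every load. Below the classical limit load, its localization
limit is Prandtl--Reuss perfect plasticity, whereas above it the stored energy
diverges. Localization holds for all concentrating radial kernels, with no relation
between hardening and interaction range, and the stresses converge strongly
together with their time derivatives. With hardening we also prove an algebraic
error bound, which for regular solutions has the optimal order $1/2$.
\end{abstract}

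\maketitle

\section{Introduction}

In Peridynamics \cite{Silling}, the points of a body $\O\subset\Rn$ interact
through bonds of positive length, weighted by a kernel $\r$. A basic test for
such a model is whether it reproduces the classical theory when $\r$ concentrates
at the origin. For linear elasticity this was verified by {\sc Mengesha \& Du}
\cite{MD}. {\sc Kru\v{z}\'ik, Mora-Corral, \& Stefanelli} \cite{KMS} added a
symmetric and trace-free plastic strain $\bP$ to the displacement $\bu$. The total
and the elastic strain of the bond from $\bx$ to $\bx'$ are
\[
 \mc D(\bu)(\bx,\bx')=\frac{(\bu(\bx')-\bu(\bx))\cdot\bz}{|\bx'-\bx|},\qquad
 \mc E(\bu,\bP)(\bx,\bx')=\mc D(\bu)(\bx,\bx')-\bP(\bx)\bz\cdot\bz,\qquad
 \bz=\frac{\bx'-\bx}{|\bx'-\bx|}.
\]
Let $\mf D_\r(\bu)(\bx)$ and $\mf E_\r(\bu,\bP)(\bx)$ be their integrals over $\O$
against $\r(\bx'-\bx)\dd\bx'$. The energy of \cite{KMS} is
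\begin{align*}
 F_\r(\bu,\bP,t)&=W_\r(\bu,\bP)+\g\int_\O|\bP|^2\dd\bx-\int_\O\bb(t)\cdot\bu\dd\bx,\\
 W_\r(\bu,\bP)&=\beta\int_\O\mf D_\r(\bu)^2\dd\bx
 +\alpha\int_\O\int_\O\r(\bx'-\bx)\Big(\mc E(\bu,\bP)-\frac1n\mf E_\r(\bu,\bP)\Big)^2\dd\bx'\dd\bx,
\end{align*}
with elastic moduli $\alpha,\beta>0$, hardening coefficient $\g$, and body force
$\bb$. Given the dissipation $H(\bP)=\sigma_y\int_\O|\bP|$ with $\sigma_y>0$, the
evolution is governed by
\begin{equation}\label{system}
 \p_\bu F_\r(\bu,\bP,t)=\bo,\qquad \p H(\dot\bP)+\p_\bP F_\r(\bu,\bP,t)\ni\bo.
\end{equation}

For $\g>0$, system \eqref{system} is well posed \cite[Thm.~4.1]{KMS}. If, in
addition, $\r_\d$ are concentrating radial kernels and $|\bh|^{-2}\r_\d(\bh)$
decreases with $|\bh|$, the solutions converge to the solution of classical
elastoplasticity with hardening \cite[Thm.~4.2]{KMS}. That convergence is
pointwise in time, weak in $\bP$, and without a rate. Hardening is the source of
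coercivity in both proofs, so that perfect plasticity, $\g=0$, is left out.

In this paper we cover the whole range $\g\ge0$ and all radial kernels. Our
results are the following.

\begin{itemize}
\item {\bf (Theorem \ref{thm:wp})} System \eqref{system} has a unique solution
also for $\g=0$, with $\bP$ in $L^2$ and with no restriction on the size of the load.
\smallskip
\item {\bf (Theorem \ref{thm:loc})} Let $\r_\d$ be any concentrating radial kernels
and let $0\le\g_\d\to\g$. The evolutions converge to classical elastoplasticity if
$\g>0$ and, below the limit load, to Prandtl--Reuss plasticity if $\g=0$. The
stresses converge strongly in $W^{1,1}(0,T;L^2)$, and so do $\bu$ and $\bP$ if
$\g>0$. If $\g=0$, the stored energy diverges above the limit load (Proposition
\ref{prop:over}).
\smallskip
\item {\bf (Theorem \ref{thm:rate})} For $\g>0$, interaction range $\d$, and an
initially unstrained body, the error is $O(\d^\theta)$ for some $\theta>0$. It is
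$O(\d^{1/2})$ for regular solutions, and the exponent $1/2$ is optimal.
\end{itemize}

The first statement has no local counterpart: in Prandtl--Reuss plasticity
\cite{DDM,Suquet} the plastic strain is a measure, it need not be unique, and large
loads admit no equilibrium. The reason is that $\bP(\bx)\bz\cdot\bz$ is even in
$\bz$, so that plastic flow cannot relax the odd part of the bond strain. We turn
this observation into a rigidity estimate (Proposition \ref{prop:rigid}), which
shows that nonlocality alone acts as a hardening of order $\d^2$. The estimate uses
bonds of one length only, and this is why monotonicity is not needed.

To our knowledge, Prandtl--Reuss plasticity has not been rigorously derived from a
peridynamic model before. It has been obtained from local models with vanishing
hardening \cite{BMR} and from strain-gradient plasticity \cite{GL}. For scalar
functions, monotonicity of the kernels was removed from the compactness theory by
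{\sc Ponce} \cite{Ponce}. It is retained, in some form, in the vectorial compactness
results \cite{DMT,MD} and in the recent nonlocal Korn and rigidity inequalities
\cite{Har,Scott}, which do not involve a free tensor field $\bP$. For stationary
linear nonlocal diffusion, the order $\d^{1/2}$ in the energy norm is obtained from
residual bounds in \cite{HST}.

Some questions remain open. For $\g=0$ we do not treat loads exactly at the
threshold and we give no rate. In this case $\bu$ and $\bP$, whose local
counterparts need not be unique, are shown to converge along subsequences only.

Section \ref{se:setup} fixes the notation. Section \ref{se:energy} contains the
rigidity estimate and its consequences for the energy, and Section \ref{se:evol}
the main theorems. Two facts on the local problem are proved in the appendices.

\section{Functional setup}\label{se:setup}

Let $n\ge2$ and let $\O\subset\Rn$ be open, bounded, connected, and Lipschitz. The
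body is clamped on a measurable set $\o\subset\O$ of positive measure, and we set
\[
 V=\{\bu\in L^2(\O,\Rn):\bu=\bo\text{ a.e.\ in }\o\},\qquad V^1=V\cap H^1(\O,\Rn).
\]
Where indicated, we also assume that
\begin{equation}\label{L}
 \o\text{ is open and Lipschitz.}
\end{equation}
Nothing is required of the way $\p\o$ meets $\p\O$.

We write $\|\cdot\|_p$ and $(\cdot,\cdot)$ for the norms and the pairing of Lebesgue
spaces on $\O$, and $p'$ for the conjugate exponent. The symmetric matrices form
$\Rs$, the trace-free ones among them form $\Rsd$, and
$\bA_D=\bA-\frac1n(\tr\bA)\bI$. The symmetric gradient is $\nabla^s$, and $BD(\O)$
consists of the integrable fields for which it is a finite measure. Constants
$c,C>0$ may change from line to line and never depend on $\d$.

A \emph{kernel} is a radial function $\r\ge0$ with $\int_{\Rn}\r=n$. If $\dd\bz$ is
the uniform probability on $\Sn$, then
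$\int\r f\dd\bh=n\iint f(r\bz)\dd\bz\dd\nu(r)$ for a probability measure $\nu$ on
$(0,\infty)$. For $\bA\in\Rs$ and $\mu=2\alpha/(n+2)$ let
\[
 \CC\bA=2\beta(\tr\bA)\bI+2\mu\bA_D,\qquad \bA^\sharp=2\beta(\tr\bA)\bI+2\alpha\bA_D.
\]
Here $\CC$ is the elasticity tensor of the local model in \cite{KMS}. The second and
fourth moments of the sphere give
\begin{equation}\label{moments}
 n\int\bz\otimes\bz\dd\bz=\bI,\qquad
 n\int(\bA^\sharp\bz\cdot\bz)\,\bz\otimes\bz\dd\bz=\CC\bA.
\end{equation}

Let $L^2_\r$ be the $L^2$ space on $\O\times\O$ with weight $\r(\bx'-\bx)$, with norm
$\|\cdot\|_\r$ and product $(\cdot,\cdot)_\r$. Put
\[
 \langle f\rangle(\bx)=\int_\O\r(\bx'-\bx)f(\bx,\bx')\dd\bx',\qquad
 [\bA](\bx,\bx')=\bA(\bx)\bz\cdot\bz,\qquad
 m=\langle1\rangle,\qquad \bM=\langle\bz\otimes\bz\rangle.
\]
Then $\|\langle f\rangle\|_2\le\sqrt n\|f\|_\r$ and $|\bM-\bI|\le n-m$. As in
\cite{KMS}, states $y=(\bu,\bP)$ belong to the Hilbert space
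\[
 Q_\r=\{(\bu,\bP)\in V\times L^2(\O,\Rsd):\mc D(\bu)\in L^2_\r\},\qquad
 \|y\|_{\mc T_\r}^2=\|\bu\|_2^2+\|\bP\|_2^2+\|\mc E(\bu,\bP)\|_\r^2,
\]
on which $W_\r\le C\|\cdot\|_{\mc T_\r}^2$ with $C$ independent of $\r$.

We recall three classical facts. First, for a bounded Lipschitz open set $O$ there
are $\vartheta\in(0,1)$ and $\ell>0$ such that each $\bx_0\in\overline O$ admits
$\bxi\in\Sn$ with
\begin{equation}\label{cone}
 B(\bx+t\bxi,\vartheta t)\subset O\qquad
 \text{for all }\bx\in\overline O\cap B(\bx_0,\ell),\ 0<t<\ell.
\end{equation}
In particular, $|O\cap B(\bx_0,r)|\ge cr^n$ for $r\le1$. Second, the Ne\v{c}as lemma
\cite{AG} states that, for $1<p<\infty$, a distribution $f$ with
$\nabla f\in W^{-1,p}(O)$ belongs to $L^p(O)$, and
$\|f\|_{L^p}\le C(\|f\|_{W^{-1,p}}+\|\nabla f\|_{W^{-1,p}})$. Third, $BD(\O)$ embeds
compactly in $L^p$ for $p<n'$, and the Korn inequalities \cite{Temam} give
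\begin{equation}\label{korn}
 \|\bv\|_{H^1}\le C\big(\|\nabla^s\bv\|_2+\|\bv\|_{L^2(\o)}\big),\qquad
 \|\bv\|_{n'}\le C\big(\|\nabla^s\bv\|_1+\|\bv\|_{L^1(\o)}\big)
 \qquad\forall\bv\in H^1(\O,\Rn).
\end{equation}

\section{Analysis of the energy}\label{se:energy}

\subsection{Rigidity at a fixed bond length}

For $U\subset\Rn$ measurable and $(\bu,\bA)\in L^2(U,\Rn\times\Rs)$ define
\[
 J_r(\bu,\bA;U)=\int_{\Sn}\int_{U\cap(U-r\bz)}\mc E(\bu,\bA)(\bx,\bx+r\bz)^2\dd\bx\dd\bz,
\]
so that
\begin{equation}\label{slices}
 \|\mc E(\bu,\bA)\|_\r^2=n\int_0^\infty J_r(\bu,\bA;\O)\dd\nu(r).
\end{equation}
Note that $\bA$ need not be trace-free. Let $\mathsf S\bv$ be the symmetric
trilinear form with $\mathsf S\bv(\bz,\bz,\bz)=\p_\bz^2\bv\cdot\bz$. By polarization,
\begin{equation}\label{third}
 \p_\bz^3\bv\cdot\ba=3\p_\bz\mathsf S\bv(\bz,\bz,\ba)-2\p_\ba\mathsf S\bv(\bz,\bz,\bz).
\end{equation}
Hence $\mc K=\{\bk\in C^\infty(\Rn,\Rn):\mathsf S\bk=0\}$ consists of polynomials of
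degree at most two. For $\bk\in\mc K$ the function
$t\mapsto\bk(\bx+t\bz)\cdot\bz$ is affine, so that $\mc E(\bk,\nabla^s\bk)=0$.

\begin{lemma}[Propagation along bonds]\label{le:prop}
Let $U,U'$ be measurable and $\vartheta>0$. Assume that for each $\bx\in U'$ there is
$\bxi\in\Sn$ with $B(\bx+\bxi,\vartheta)\subset U$. Then
\[
 \|(\bu,\bA)\|_{L^2(U')}^2\le C(n,\vartheta)\big(\|\bu\|_{L^2(U)}^2+J_1(\bu,\bA;U\cup U')\big).
\]
\end{lemma}

\begin{proof}
If $\bz\mapsto\ba\cdot\bz+\bA\bz\cdot\bz$ vanishes on the cap
$\Gamma=\Sn\cap B(\bxi,\vartheta)$, it vanishes on $\Sn$ by analyticity, and then
$(\ba,\bA)=\bo$ by parity. Thus
$|\ba|^2+|\bA|^2\le C\int_\Gamma(\ba\cdot\bz+\bA\bz\cdot\bz)^2\dd\bz$ on
$\Rn\times\Rs$. Apply this to
\[
 \bu(\bx)\cdot\bz+\bA(\bx)\bz\cdot\bz=\bu(\bx+\bz)\cdot\bz-\mc E(\bu,\bA)(\bx,\bx+\bz)
\]
and integrate over $\bx\in U'$.
\end{proof}

\begin{lemma}[Rigidity in a ball]\label{le:ball}
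Let $R\ge n+4$ and $B(R)=B(\bo,R)$. For all $(\bu,\bA)\in L^2(B(R),\Rn\times\Rs)$,
\[
 \min_{\bk\in\mc K}\|(\bu-\bk,\bA-\nabla^s\bk)\|_{L^2(B(R))}^2\le C(n,R)\,J_1(\bu,\bA;B(R)).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an estimate modulo the null space.} Write $J=J_1(\bu,\bA;B(R))$. For
$t\ge2$, Lemma \ref{le:prop} applies to $U=B(t)$ and $U'=B(\min\{t+1/2,R\})$, with
$\bxi=-\bx/|\bx|$ (any $\bxi$ if $\bx=\bo$) and $\vartheta=1/2$. After finitely many
steps we get
\begin{equation}\label{inner}
 \|(\bu,\bA)\|_{L^2(B(R))}^2\le C\big(\|\bu\|_{L^2(B(2))}^2+J\big).
\end{equation}
As $(\bA\bz\cdot\bz)\bz$ is odd in $\bz$, for $\bx\in B(2)$ we have
\[
 n\int\mc E(\bu,\bA)(\bx,\bx+\bz)\,\bz\dd\bz=\mathsf K\bu(\bx)-\bu(\bx),\qquad
 \mathsf K\bu(\bx)=n\int(\bz\otimes\bz)\,\bu(\bx+\bz)\dd\bz.
\]
So $\bu$ can be replaced by $\mathsf K\bu$ on the right-hand side of \eqref{inner}.
The operator $\mathsf K$ is the convolution with a smooth density on $\Sn$. Since
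$n\ge2$, its Fourier multiplier vanishes at infinity. It is hence the norm limit of
its frequency truncations, and $\mathsf K:L^2(B(R))\to L^2(B(2))$ is compact. The
usual contradiction argument now bounds the squared distance of $(\bu,\bA)$ from the
subspace $\{J=0\}$ by $CJ$. It remains to identify this subspace.

\emph{Step 2: second differences.} Let
$D_\bz w(\bx)=w(\bx+\bz)+w(\bx-\bz)-2w(\bx)$. We claim that, if $w$ is smooth in
$B(4)$ and $D_\bz w=0$ in $B(3)$ for all $\bz\in\Sn$, then $\nabla^3w=0$ in $B(3)$.
Take orthonormal $\bz,\ba$ and differentiate $D_{\bz\cos t+\ba\sin t}w=0$ once and
twice at $t=0$. Using $D_\bz\p_\ba^2w=0$, we find
\[
 \p_\ba w(\bx+\bz)-\p_\ba w(\bx-\bz)=0,\qquad
 2\p_\ba^2w(\bx)=\p_\bz w(\bx+\bz)-\p_\bz w(\bx-\bz).
\]
Applying $\p_\bz$ to the first identity and $\p_\ba$ to the second gives
$\p_\ba^3w=0$. As $\ba$ is arbitrary, the claim follows.

\emph{Step 3: the null space.} Let $J=0$. Subtracting the relations for the bonds
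$\bz$ and $-\bz$ gives $D_\bz\bu\cdot\bz=0$ a.e.\ in $B(R-1)\times\Sn$. A
mollification $\bu_\e$, with $\e<1$, satisfies the same relation everywhere in
$B(R-2)\times\Sn$. The operators $D_\bz$ commute, so that
$D_{\bz_1}\cdots D_{\bz_n}\bu_\e$ is orthogonal to each $\bz_i$ in $B(3)$. It hence
vanishes there if the unit vectors $\bz_i$ are independent, and for all unit vectors
by continuity. Using Step 2 $n$ times we get $\nabla^{3n}\bu_\e=0$ in $B(3)$.

Therefore $\bu$ agrees in $B(3)$ with a polynomial $\bk$, and
$D_\bz\bk\cdot\bz=0$ identically. The polynomial $t\mapsto\bk(\bx+t\bz)\cdot\bz$ has
vanishing second differences, so it is affine, and $\bk\in\mc K$. Applying
\eqref{inner} to $(\bu-\bk,\bA-\nabla^s\bk)$ we conclude that
$(\bu,\bA)=(\bk,\nabla^s\bk)$ in $B(R)$.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
There exist $r_0=r_0(\O)>0$ and $C=C(\O,\o)$ with the following property. For
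$0<r\le r_0$ and $(\bu,\bA)\in L^2(\O,\Rn\times\Rs)$ there is
$\bv\in C^\infty(\overline\O,\Rn)$ such that
\[
 r^{-2}\|\bu-\bv\|_2^2+\|\bA-\nabla^s\bv\|_2^2+r^2\|\mathsf S\bv\|_2^2\le CJ_r(\bu,\bA;\O).
\]
If \eqref{L} holds and $\bu\in V$, one can take $\bv\in V$.
\end{proposition}

\begin{proof}
Let $\vartheta,\ell$ be given by \eqref{cone} for $\O$. Fix an integer
$N\ge(n+8)/\vartheta$ and set $L=2N+4$ and $r_0=\min\{\ell,1\}/L$.

\emph{Step 1: local approximation.} We show that each $\bx_0\in\O$ admits
$\bk\in\mc K$ with
\begin{equation}\label{local}
 \int_{\O\cap B(\bx_0,4r)}\big(r^{-2}|\bu-\bk|^2+|\bA-\nabla^s\bk|^2\big)\dd\bx
 \le CJ_r(\bu,\bA;\O\cap B(\bx_0,Lr)).
\end{equation}
Rescale so that $r=1$ and $\bx_0=\bo$. With $\bxi$ from \eqref{cone}, put
$U_0=\O\cap B(\bo,4)$ and $U_j=U_0+B(j\bxi,j\vartheta/2)$ for $1\le j\le N$. These
sets and the ball $B(N\bxi,N\vartheta)$ lie in $\O\cap B(\bo,L)$, and that ball
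contains $U_N$. Lemma \ref{le:ball} in the ball provides $\bk$ and the required bound
on $U_N$. Lemma \ref{le:prop}, applied to $(\bu-\bk,\bA-\nabla^s\bk)$, carries the
bound from $U_{j+1}$ to $U_j$. After $N$ steps we reach $U_0$.

\emph{Step 2: gluing.} If $\bk$ is a polynomial of degree at most two and
$U\subset B(\bx_0,4r)$ has measure at least $cr^n$, then
\begin{equation}\label{remez}
 r^l\|\nabla^l\bk\|_{L^2(B(\bx_0,4r))}\le C\|\bk\|_{L^2(U)},\qquad l=0,1,2.
\end{equation}
This follows by scaling and compactness, for the zero set of a nonzero polynomial is
negligible.

Let $\{\bx_i\}$ be a maximal $r$-separated subset of $\O$ and
$O_i=B(\bx_i,2r)$. Choose $\phi_i\in C_c^\infty(O_i)$ with $\sum_i\phi_i=1$ in $\O$ and
$|\nabla^l\phi_i|\le Cr^{-l}$. Let $\bk_i$ be given by \eqref{local} at $\bx_i$, and
call $a_i^2$ the right-hand side. By bounded overlap,
$\sum_ia_i^2\le CJ_r(\bu,\bA;\O)$.

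Suppose that \eqref{L} holds, $\bu\in V$, and $O_i$ meets $\o$. Then \eqref{remez}
with $U=\o\cap B(\bx_i,4r)$ shows that \eqref{local} holds with $\bk=\bo$ and a
larger constant. In this case we take $\bk_i=\bo$.

Set $\bv=\sum_i\phi_i\bk_i$, which vanishes in $\o$ in the case just described. If
$O_j$ meets $\O\cap O_i$, we use \eqref{remez} for $\bk_j-\bk_i$ with
$U=\O\cap B(\bx_i,4r)\cap B(\bx_j,4r)$ and get
$r^{l-1}\|\nabla^l(\bk_j-\bk_i)\|_{L^2(O_i)}\le C(a_i+a_j)$. As
$\bv-\bk_i=\sum_j\phi_j(\bk_j-\bk_i)$,
\[
 r^{l-1}\|\nabla^l(\bv-\bk_i)\|_{L^2(\O\cap O_i)}\le C\sum_{j:\,O_j\cap O_i\ne\emptyset}a_j,
 \qquad l=0,1,2.
\]
Combine this with \eqref{local} and $\mathsf S\bk_i=0$, take squares, and sum over $i$.
\end{proof}

\subsection{Coercivity without hardening}

The first term of $W_\r$ contains $\mf D_\r$ instead of $\mf E_\r$, and the two differ
near $\p\O$. We therefore apply Proposition \ref{prop:rigid} to a volumetric
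correction of $\bP$. In this subsection we assume that
\begin{equation}\label{short}
 \nu((0,r_0])>0,
\end{equation}
and constants depend on $\r$ only through a lower bound for this number. By
\eqref{cone}, we have $m\ge c$ in $\O$.

\begin{lemma}[Volumetric correction]\label{le:q}
Let $y=(\bu,\bP)\in Q_\r$ and $q=\bP:\bM/m$. Then
\[
 |q|\le C|\bP|,\qquad \|\mc E(\bu,\bP-q\bI)\|_\r^2\le CW_\r(y),\qquad
 \|q\|_{4/3}^2\le CW_\r(y)^{1/2}\|\bP\|_1.
\]
\end{lemma}

\begin{proof}
Since $\tr\bP=0$, we have $|q|=|\bP:(\bM-\bI)|/m\le C(n-m)|\bP|$. Let
$f=\mc E(y)-\mf E_\r(y)/n$. From $\mf E_\r(y)=\mf D_\r(\bu)-mq$ and
$\langle f\rangle=(1-m/n)\mf E_\r(y)$ we get
\[
 \mc E(\bu,\bP-q\bI)=f+\frac{\mf D_\r(\bu)-\langle f\rangle}m,\qquad
 (n-m)q=\frac{(n-m)\mf D_\r(\bu)-n\langle f\rangle}m.
\]
This proves the second estimate, as well as $\|(n-m)q\|_2^2\le CW_\r(y)$. Finally,
$q^2\le C|(n-m)q|\,|\bP|$ and H\"older's inequality give
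$\|q\|_{4/3}^2\le C\|(n-m)q\|_2\|\bP\|_1$.
\end{proof}

\begin{theorem}[Coercivity of the energy]\label{thm:coer}
Under \eqref{short},
\[
 W_\r(y)\ge c\Big(\int_{B(\bo,r_0)}\r(\bh)|\bh|^2\dd\bh\Big)\|y\|_{\mc T_\r}^2
 \qquad\forall y\in Q_\r.
\]
\end{theorem}

\begin{proof}
By \eqref{third} and the Ne\v{c}as lemma,
$\|\nabla^2\bv\|_2\le C(\|\mathsf S\bv\|_2+\|\bv\|_{H^1})$ for $\bv\in H^2(\O,\Rn)$. If
$\mathsf S\bv=0$, then $\bv$ is a polynomial, which is zero if it vanishes in $\o$.
The Rellich theorem then gives
$\|\bv\|_{H^2}\le C(\|\mathsf S\bv\|_2+\|\bv\|_{L^2(\o)})$.

Apply this to the field $\bv$ of Proposition \ref{prop:rigid} for $\bA=\bP-q\bI$. As
$\|\bv\|_{L^2(\o)}\le\|\bu-\bv\|_2$, we obtain
\[
 r^2\big(\|\bu\|_2^2+\|\bA\|_2^2\big)\le CJ_r(\bu,\bA;\O)\qquad\text{for all }r\le r_0.
\]
Integrate with respect to $\nu$ and use \eqref{slices} and Lemma \ref{le:q}. The
assertion follows, because $|\bA|^2=|\bP|^2+nq^2$ and $\mc E(y)=\mc E(\bu,\bA)-q$.
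\end{proof}

For kernels with small support the second moment is the right order. Indeed, if
$\bv\in V\cap C_c^\infty(\O,\Rn)$ is divergence-free, Taylor's formula gives
$W_\r(\bv,\nabla^s\bv)\le C(\bv)\int\r|\bh|^2\dd\bh$.

\subsection{Localization limit}\label{se:static}

From now on $\d$ runs through a sequence tending to $0$, the subscript $\d$ replaces
$\r_\d$, and
\begin{equation}\label{conc}
 \int_{\Rn\setminus B(\bo,r)}\r_\d\dd\bh\to0\quad\text{for all }r>0,\qquad
 0\le\g_\d\to\g\in[0,\infty).
\end{equation}
Thus $m\to n$ locally uniformly in $\O$. We fix $\ell_\d\to0$ with
$\nu_\d((0,\ell_\d])\ge1/2$. We only consider $\d$ so small that $\ell_\d\le r_0$ and
$\g_\d\ge\g/2$. Define two maps with values in $\mc H_\d=L^2(\O)\times L^2_{\r_\d}$ by
\[
 Z_\d y=\Big(\sqrt\beta\,\mf D_\d(\bu),\sqrt\alpha\big(\mc E(y)-\tfrac1n\mf E_\d(y)\big)\Big),\qquad
 \iota_\d\bA=\big(\sqrt\beta\tr\bA,\sqrt\alpha\,[\bA_D]\big),\quad\bA\in L^2(\O,\Rs).
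\]
The stored energy is $|y|_\d^2=B_\d(y,y)=W_\d(y)+\g_\d\|\bP\|_2^2$, where
$B_\d(y,\hat y)=(Z_\d y,Z_\d\hat y)_{\mc H_\d}+\g_\d(\bP,\hat\bP)$. The \emph{nonlocal
stress} is
\[
 \bS_\d(y)=2\iota_\d^*Z_\d y=2\beta\,\mf D_\d(\bu)\bI
 +2\alpha\big\langle\big(\mc E(y)-\tfrac1n\mf E_\d(y)\big)\bz\otimes\bz\big\rangle_D.
\]
By \eqref{moments} and dominated convergence,
\begin{equation}\label{iota}
 \|\iota_\d\bA\|_{\mc H_\d}^2\le\tfrac12(\CC\bA,\bA),\qquad
 2\iota_\d^*\iota_\d\bA\to\CC\bA\ \text{ in }L^2.
\end{equation}

The local state space is $Q_0=V^1\times L^2(\O,\Rsd)$ if $\g>0$. If $\g=0$, it consists
of the pairs $(\bu,\bP)$ such that $\bu\in BD(\O)$ vanishes in $\o$, $\bP$ is a finite
$\Rsd$-valued measure on $\O$, and $\nabla^s\bu-\bP\in L^2$. In both cases we write
\[
 \bE=\nabla^s\bu-\bP,\qquad\bS=\CC\bE,\qquad H(\bP)=\sigma_y|\bP|(\O),\qquad
 B_0(y,\hat y)=\tfrac12(\CC\bE,\hat\bE)+\g(\bP,\hat\bP),
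\]
and $|y|_0^2=B_0(y,y)$. Terms with a factor $\g$ or $\sqrt\g$ are zero if $\g=0$.

\begin{lemma}[Comparison with local states]\label{le:comp}
For $y=(\bu,\bP)\in Q_\d$ there is $\bv\in C^\infty(\overline\O,\Rn)$, belonging to $V$
if \eqref{L} holds, such that
\begin{equation}\label{comp}
 \|\bu-\bv\|_2\le C\ell_\d|y|_\d,\qquad\|\nabla^s\bv-\bP+q\bI\|_2\le C|y|_\d,
\end{equation}
with $q$ as in Lemma \ref{le:q}. Moreover,
\begin{align}
 \|\bu\|_{n'}+\|\bv\|_{n'}+\|\nabla^s\bv\|_1&\le C\big(|y|_\d+\|\bP\|_1\big),\label{bd}\\
 \|y\|_{\mc T_\d}+\|\bv\|_{H^1}&\le C|y|_\d\qquad\text{if }\g>0.\label{h1}
\end{align}
In particular, if $|y_\d|_\d+\|\bP_\d\|_1$ is bounded, then $\bu_\d$ is precompact in
$L^p$ for $p<n'$.
\end{lemma}

\begin{proof}
By \eqref{slices} and Lemma \ref{le:q}, some $r\le\ell_\d$ satisfies
$J_r(\bu,\bP-q\bI;\O)\le CW_\d(y)$. Proposition \ref{prop:rigid} for this $r$ gives
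\eqref{comp}. The rest follows from \eqref{korn}, Lemma \ref{le:q}, and the compact
embedding of $BD(\O)$.
\end{proof}

\begin{lemma}[Consistency]\label{le:cons}
For $y\in V^1\times L^2(\O,\Rsd)$ we have $|y|_\d\le C(\|\bu\|_{H^1}+\|\bP\|_2)$ and
$\|Z_\d y-\iota_\d\bE\|_{\mc H_\d}\to0$.
\end{lemma}

\begin{proof}
Extend $\bu$ to $\tilde\bu\in H^1(\Rn,\Rn)$ by local reflections, and let
$f=\mc D(\bu)-[\nabla^s\bu]$. Then
$f(\bx,\bx+\bh)=\int_0^1(\nabla\tilde\bu(\bx+t\bh)-\nabla\bu(\bx))\bz\cdot\bz\dd t$ and
\[
 \mc E(y)=f+[\bE],\qquad
 \mf D_\d(\bu)-\tr\bE=\langle f\rangle+(\bM-\bI):\nabla^s\bu,\qquad
 \mf E_\d(y)-\tr\bE=\langle f\rangle+(\bM-\bI):\bE.
\]
Consequently,
\begin{equation}\label{cons}
 \|Z_\d y-\iota_\d\bE\|_{\mc H_\d}^2\le
 C\int_{\Rn}\!\int_0^1\r_\d(\bh)\|\nabla\tilde\bu(\cdot+t\bh)-\nabla\bu\|_2^2\dd t\dd\bh
 +C\big\|(n-m)(|\nabla\bu|+|\bP|)\big\|_2^2.
\end{equation}
Both assertions follow, the second one by \eqref{conc} and continuity of translations.
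\end{proof}

Hence, if $|y_\d|_\d$ is bounded, for every fixed $(\bv,\bQ)\in V^1\times L^2(\O,\Rsd)$
we have
\begin{equation}\label{bilin}
 2B_\d(y_\d,(\bv,\bQ))=(\bS_\d(y_\d),\nabla^s\bv-\bQ)+2\g_\d(\bP_\d,\bQ)+o(1).
\end{equation}
If $\g=0$, the term with $\g_\d$ tends to zero, since $\sqrt{\g_\d}\bP_\d$ is bounded in $L^2$.

\begin{lemma}[Convergence of the stress]\label{le:weak}
Let $|y_\d|_\d$ be bounded, $\bu_\d\to\bu$ in $L^1$, and $\bP_\d\weaks\bP$ as measures on
$\O$. Then $y=(\bu,\bP)\in Q_0$, $\bS_\d(y_\d)\weakc\bS$ in $L^2$, and
$|y|_0\le\liminf|y_\d|_\d$.
\end{lemma}

\begin{proof}
Let $\bA\in C_c^\infty(\O,\Rs)$. For any $\hat y=(\bw,\bQ)\in Q_\d$, the definitions give
\begin{equation}\label{test}
 (\bS_\d(\hat y),\bA)=(\mc D(\bw),[\bA^\sharp])_{\r_\d}-2\alpha([\bQ],[\bA_D])_{\r_\d}
 -\frac{2\alpha}n(\mf E_\d(\hat y),\bA_D:\bM).
\end{equation}
For $|\bh|<\dist(\supp\bA,\p\O)$ and $\bz=\bh/|\bh|$, a change of variables shows that
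\begin{equation}\label{parts}
 \int_{\supp\bA}\mc D(\bw)(\bx,\bx+\bh)\,\bA^\sharp(\bx)\bz\cdot\bz\dd\bx
 =-\int_\O\int_0^1(\bw(\bx)\cdot\bz)\,\p_\bz\bA^\sharp(\bx-t\bh)\bz\cdot\bz\dd t\dd\bx.
\end{equation}
Take $\hat y=y_\d$. Longer bonds contribute $o(1)\|\bu_\d\|_1$ to the first term on the
right-hand side of \eqref{test}. By \eqref{parts}, \eqref{conc}, and \eqref{moments},
that term tends to $-(\bu,\div\CC\bA)$. The second term tends to
$-\int_\O\CC\bA:\mathrm d\bP$. The third tends to zero, because
$\mf E_\d(y_\d)=\mf D_\d(\bu_\d)-\bP_\d:\bM$ is bounded in $L^1$ and $\bA_D:\bM\to0$
uniformly.

So $\bS_\d(y_\d)$, which is bounded in $L^2$, converges to $\CC(\nabla^s\bu-\bP)$ in
distributions. If $\g>0$, \eqref{h1} also yields $\bu\in H^1$ and $\bP_\d\weakc\bP$ in
$L^2$. This proves the first two assertions. By \eqref{iota},
\begin{equation}\label{square}
 \|Z_\d y_\d-\iota_\d\bE\|_{\mc H_\d}^2+\|\sqrt{\g_\d}\bP_\d-\sqrt\g\bP\|_2^2
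 \le|y_\d|_\d^2-(\bS_\d(y_\d),\bE)-2\sqrt{\g\g_\d}(\bP_\d,\bP)+|y|_0^2.
\end{equation}
The right-hand side equals $|y_\d|_\d^2-|y|_0^2+o(1)$, and the last assertion follows.
\end{proof}

\section{Quasistatic evolution}\label{se:evol}

\subsection{Well-posedness of the quasistatic evolution problem}

Fix a kernel $\r$ and $\g\ge0$, and let $B_\r$ be the bilinear form of
$W_\r(y)+\g\|\bP\|_2^2$. A state $y\in Q_\r$ is \emph{stable} for the load $\bb$ if
\begin{equation}\label{S}
 (\bb,\hat\bu)-2B_\r(y,\hat y)\le H(\hat\bP)\qquad\forall\hat y=(\hat\bu,\hat\bP)\in Q_\r.
\end{equation}
By convexity, this is the global stability of \cite{KMS}. A \emph{quasistatic
evolution}, that is, a solution of \eqref{system}, is a curve
$y\in W^{1,1}(0,T;Q_\r)$ such that $y(t)$ is stable for $\bb(t)$ at all times and
\begin{equation}\label{E}
 (\bb,\dot\bu)-2B_\r(y,\dot y)=H(\dot\bP)\qquad\text{a.e.\ in }(0,T).
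\end{equation}

\begin{theorem}[Well-posedness]\label{thm:wp}
Let $\r$ satisfy \eqref{short}, $\g\ge0$, and $\bb\in W^{1,1}(0,T;L^2(\O,\Rn))$. Each
state that is stable for $\bb(0)$ is the initial value of exactly one quasistatic
evolution. This satisfies
\begin{equation}\label{rateid}
 2B_\r(\dot y,\dot y)=(\dot\bb,\dot\bu)\qquad\text{a.e.\ in }(0,T).
\end{equation}
\end{theorem}

\begin{proof}
In a Hilbert space, problem \eqref{S}--\eqref{E} has a unique $W^{1,1}$ solution
whenever the form is symmetric, bounded, and coercive, $H$ is a continuous seminorm,
the load is $W^{1,1}$ in time, and the initial state is stable; see
\cite[Thm.~3.5.2]{MR} or \cite[Ch.~I]{Krejci}. Coercivity is Theorem \ref{thm:coer}.
For a.e.\ $t$, the function
$\tau\mapsto(\bb(\tau),\dot\bu(t))-2B_\r(y(\tau),\dot y(t))$ is maximal and
differentiable at $\tau=t$. This gives \eqref{rateid}.
\end{proof}

Radial symmetry cannot simply be dropped. If $\O=(0,1)^2$ and $\r$ is supported close
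to $\pm\d(1,-1)$, the points near the origin have no bonds. Unless clamped, they can
carry no load.

\subsection{Localization limit}

We return to the setting \eqref{conc}. Let $s=2$ if $\g>0$ and $s=n$ if $\g=0$, and let
$\bb\in W^{1,1}(0,T;L^s(\O,\Rn))$. Stability in $Q_0$ is defined by \eqref{S} with $B_0$
and $Q_0$. A \emph{local evolution} is a curve $y:[0,T]\to Q_0$ of stable states such
that $(\bu,\bE,\sqrt\g\bP)\in W^{1,1}(0,T;L^{s'}\times L^2\times L^2)$ and
\begin{equation}\label{E0}
 |y(t)|_0^2+\Diss_{[0,t]}(\bP)=|y(0)|_0^2+\int_0^t(\bb,\dot\bu)\dd\tau\qquad\forall t\in[0,T].
\end{equation}
Here $\Diss$ is the total variation in time with respect to $H$. As $B_0$ only involves
$\bE$ and $\sqrt\g\bP$, it can be evaluated on $\dot y$.

For $\g>0$ this is classical elastoplasticity. For $\g=0$ it is the energetic
formulation \cite{DDM} of the Prandtl--Reuss problem for the body
$\O\setminus\overline\o$, clamped along $\O\cap\p\o$ and traction-free elsewhere. The
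part of $\bP$ on $\O\cap\p\o$ accounts for slip along the clamped boundary. We include
absolute continuity in the definition, whereas in \cite{DDM} it is deduced.

\begin{lemma}[Local evolutions]\label{le:localev}
Every curve of stable states with the above time regularity satisfies the inequality
`$\ge$' in \eqref{E0}. Along a local evolution, $2|\dot y|_0^2=(\dot\bb,\dot\bu)$ a.e.,
and $\bE$ and $\sqrt\g\bP$ are determined by $y(0)$ and $\bb$. If $\g>0$, so is $y$.
\end{lemma}

\begin{proof}
Test stability at $t_i$ with $y(t_i)-y(t_{i-1})$, sum over a partition of $[0,t]$, and
refine it. This gives the first assertion.

Let $y$ be a local evolution and let $y'$ be stable for a load $\bb'$. By \eqref{E0},
for $t_1<t_2$,
\[
 (\bb',\bu(t_2)-\bu(t_1))-2B_0(y',y(t_2)-y(t_1))\le\Diss_{[t_1,t_2]}(\bP)
 =\int_{t_1}^{t_2}\big((\bb,\dot\bu)-2B_0(y,\dot y)\big)\dd\tau.
\]
Thus $(\bb'-\bb(t),\dot\bu(t))\le2B_0(y'-y(t),\dot y(t))$ for all $t$ outside a null
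set that does not depend on $(\bb',y')$. Choosing $(\bb',y')=(\bb,y)(t\pm\e)$ and
letting $\e\to0$ proves the identity. For two local evolutions $y_1,y_2$ with the same
load we obtain $B_0(y_1-y_2,\dot y_1-\dot y_2)\le0$, whence uniqueness.
\end{proof}

We say that $\bT\in L^2(\O,\Rs)$ \emph{equilibrates} $\bb$ if
$(\bT,\nabla^s\bv)=(\bb,\bv)$ for all $\bv\in V^1$, and we set
\[
 \Lambda(\bb)=\inf\{\|\bT_D\|_\infty:\bT\text{ equilibrates }\bb\}.
\]
By \eqref{korn} and the Hahn--Banach theorem, $\Lambda(\bb)\le C\|\bb\|_n$. The classical
limit load corresponds to $\Lambda(\bb)=\sigma_y$.

\begin{theorem}[Convergence of quasistatic evolutions]\label{thm:loc}
Assume \eqref{conc} and $\bb\in W^{1,1}(0,T;L^s(\O,\Rn))$. If $\g=0$, assume also
\eqref{L} and $\Lambda(\bb(t))<\sigma_y$ for all $t\in[0,T]$. Let $y_\d$ be quasistatic
evolutions for $(\r_\d,\g_\d)$ such that, for some $\bar y=(\bar\bu,\bar\bP)\in Q_0$,
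\[
 \bu_\d(0)\to\bar\bu\ \text{ in }L^1,\qquad\bP_\d(0)\weaks\bar\bP\ \text{ as measures},\qquad
 |y_\d(0)|_\d\to|\bar y|_0.
\]
Then there is a local evolution $y$ with $y(0)=\bar y$ such that the following holds.
\begin{enumerate}[a)]
\item Along a subsequence, $\bu_\d\to\bu$ in $C([0,T];L^p)$ for $1\le p<n'$ and, for all $t$,
\[
 \bP_\d(t)\weaks\bP(t),\qquad|y_\d(t)|_\d\to|y(t)|_0,\qquad
 \Diss_{[0,t]}(\bP_\d)\to\Diss_{[0,t]}(\bP).
\]
\item Along the whole sequence, $\bS_\d(y_\d)\to\bS$ and $\sqrt{\g_\d}\bP_\d\to\sqrt\g\bP$
strongly in $W^{1,1}(0,T;L^2)$, and $\|Z_\d y_\d-\iota_\d\bE\|_{W^{1,1}(0,T;\mc H_\d)}\to0$.
\item If $\g>0$, then
$\max_t\|y_\d-y\|_{\mc T_\d}+\int_0^T\|\dot y_\d-\dot y\|_{\mc T_\d}\dd t\to0$.
\end{enumerate}
\end{theorem}

The choice $\g_\d=0$ is allowed. The assumptions on the initial states follow from
those of \cite[Thm.~4.2]{KMS}, and they hold trivially if $\bb(0)=\bo$ and $y_\d(0)=0$.

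\begin{proof}
The problems and the assertions are invariant under the change of time
$t\mapsto t+\int_0^t\|\dot\bb\|_s$. We may hence assume that $\|\dot\bb\|_s\le1$.
Integrating \eqref{E} gives
\begin{equation}\label{Ed}
 |y_\d(t)|_\d^2+\Diss_{[0,t]}(\bP_\d)=|y_\d(0)|_\d^2+\int_0^t(\bb,\dot\bu_\d)\dd\tau.
\end{equation}

\emph{Step 1: a nonlocal safe-load inequality.} Let $\g=0$. We claim that, for some
$\kappa\in(0,\sigma_y)$,
\begin{equation}\label{safe}
 (\bb(t),\bu)\le(\sigma_y-\kappa)\|\bP\|_1+C|y|_\d\qquad\forall y\in Q_\d,\ t\in[0,T].
\end{equation}
Fix $t_0$, and choose $\kappa>0$ and $\bT$ equilibrating $\bb(t_0)$ with
$\|\bT_D\|_\infty\le\sigma_y-3\kappa$. We may set $\bT=\bo$ in $\o$, and then $\bT\in L^4$
by Lemma \ref{le:dual}. With $\bv\in V^1$ from Lemma \ref{le:comp},
\[
 (\bb(t_0),\bu)=(\bb(t_0),\bu-\bv)+(\bT,\nabla^s\bv)
 \le(\sigma_y-3\kappa)\|\bP\|_1+\|\tr\bT\|_4\|q\|_{4/3}+C|y|_\d.
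\]
By Lemma \ref{le:q} and Young's inequality, the term with $q$ is at most
$\kappa\|\bP\|_1+C|y|_\d$. In view of \eqref{bd}, inequality \eqref{safe} holds for all
$t$ in a neighborhood of $t_0$ independent of $\d$. The claim follows by compactness of
$[0,T]$.

\emph{Step 2: a priori estimates.} We prove that
\begin{equation}\label{lip}
 |\dot y_\d|_\d+\|\dot\bP_\d\|_1+\|\dot\bu_\d\|_{s'}\le C\qquad\text{a.e.\ in }(0,T).
\end{equation}
For $\g>0$ this follows from \eqref{rateid} and \eqref{h1}. For $\g=0$ put
$g(t)=\|\bP_\d(0)\|_1+\int_0^t\|\dot\bP_\d\|_1\ge\|\bP_\d(t)\|_1$. Integrating by parts in
\eqref{Ed} and using \eqref{safe} and \eqref{bd}, we get
\[
 |y_\d(t)|_\d^2+\kappa g(t)\le C+C|y_\d(t)|_\d+C\int_0^t\big(g+|y_\d|_\d\big)\dd\tau.
\]
By the Gronwall lemma, $|y_\d(t)|_\d\le C$. Now \eqref{E} and \eqref{safe}, applied to
$\dot y_\d$, give $\kappa\|\dot\bP_\d\|_1\le C|\dot y_\d|_\d$. Then \eqref{rateid} and
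\eqref{bd} give $2|\dot y_\d|_\d^2\le\|\dot\bu_\d\|_{n'}\le C|\dot y_\d|_\d$, and
\eqref{lip} follows.

\emph{Step 3: the limit is a local evolution.} Here we follow the scheme of
\cite{MRS}, as \cite{KMS} does. By \eqref{lip}, Lemma \ref{le:comp}, and the
Arzel\`a--Ascoli theorem, a subsequence of $(\bu_\d,\bP_\d)$ converges as in a) to some
$y$ with $y(0)=\bar y$. By Lemma \ref{le:weak}, $y(t)\in Q_0$ and
$\bS_\d(y_\d(t))\weakc\bS(t)$ for all $t$. By \eqref{lip}, the curve
$(\bu,\bE,\sqrt\g\bP)$ is Lipschitz, and
\begin{equation}\label{weakrates}
 \dot\bu_\d\weakc\dot\bu\ \text{ in }L^2(0,T;L^{s'}),\qquad
 \bS_\d(\dot y_\d)\weakc\dot\bS\ \text{ and }\ \sqrt\g\dot\bP_\d\weakc\sqrt\g\dot\bP\ \text{ in }L^2(0,T;L^2).
\end{equation}
Passing to the limit in \eqref{S} by means of \eqref{bilin}, we find
\[
 (\bb(t),\bv)-(\bS(t),\nabla^s\bv-\bQ)-2\g(\bP(t),\bQ)\le H(\bQ)
 \qquad\forall(\bv,\bQ)\in V^1\times L^2(\O,\Rsd).
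\]
For $\g>0$ this is stability. For $\g=0$ it says that $\bS(t)$ equilibrates $\bb(t)$ and
$|\bS_D(t)|\le\sigma_y$, and stability follows from Lemma \ref{le:dual}.

The right-hand side of \eqref{Ed} tends to that of \eqref{E0}, which by Lemma
\ref{le:localev} is at most $|y(t)|_0^2+\Diss_{[0,t]}(\bP)$. Both terms on the left-hand
side of \eqref{Ed} satisfy a lower limit inequality, the first by Lemma \ref{le:weak}
and the second by weak* lower semicontinuity of $H$. Hence each of them converges, and
\eqref{E0} holds. This proves a).

\emph{Step 4: strong convergence.} We use the rate identity as in the proof of the
$W^{1,1}$ continuity of the play operator \cite[Ch.~I]{Krejci}. By \eqref{rateid},
\eqref{weakrates}, and Lemma \ref{le:localev},
\[
 \int_0^T|\dot y_\d|_\d^2\dd t=\frac12\int_0^T(\dot\bb,\dot\bu_\d)\dd t
 \to\frac12\int_0^T(\dot\bb,\dot\bu)\dd t=\int_0^T|\dot y|_0^2\dd t.
\]
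Write \eqref{square} for the time derivatives and integrate. By \eqref{weakrates}, the
right-hand side tends to zero, so that
\[
 \int_0^T\Big(\|Z_\d\dot y_\d-\iota_\d\dot\bE\|_{\mc H_\d}^2
 +\|\sqrt{\g_\d}\dot\bP_\d-\sqrt\g\dot\bP\|_2^2\Big)\dd t\to0.
\]
The initial values converge by \eqref{square} itself. For the stress, use \eqref{iota} and
\[
 \bS_\d(y_\d)-\bS=2\iota_\d^*(Z_\d y_\d-\iota_\d\bE)+(2\iota_\d^*\iota_\d-\CC)\bE.
\]
The argument applies to every subsequence, and $\bE$ and $\sqrt\g\bP$ are unique. This
proves b).

If $\g>0$, Lemma \ref{le:cons} and dominated convergence allow us to replace
$\iota_\d\bE$ by $Z_\d y$ in b). Then c) follows from \eqref{h1}.
\end{proof}

The threshold $\sigma_y$ in Theorem \ref{thm:loc} cannot be increased.

\begin{proposition}[Divergence above the limit load]\label{prop:over}
Assume \eqref{conc} with $\g=0$. If $y_\d$ is stable for a load $\bb$ with
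$\Lambda(\bb)>\sigma_y$, then $|y_\d|_\d\to\infty$.
\end{proposition}

\begin{proof}
Otherwise, along a subsequence $|y_\d|_\d$ is bounded and $\bS_\d(y_\d)\weakc\bT$ in $L^2$.
By \eqref{S} and \eqref{bilin}, $\bT$ equilibrates $\bb$ and $|\bT_D|\le\sigma_y$, a
contradiction.
\end{proof}

\subsection{Error estimates}\label{se:rates}

In this subsection we assume \eqref{L} and
\begin{equation}\label{ratehyp}
 \g_\d=\g>0,\qquad\supp\r_\d\subset\overline{B(\bo,\d)},\qquad
 \bb\in W^{1,1}(0,T;L^2(\O,\Rn)),\qquad\bb(0)=\bo.
\end{equation}
We take $\ell_\d=\d$ and let $y_\d$ and $y$ be the evolutions starting from $0$. For
$y\in Q_0$, extend $f=(\bu,\nabla\bu,\bP)$ by zero outside $\O$ and set
\[
 \varpi_\d(y)=\sup_{|\bh|\le\d}\|f(\cdot+\bh)-f\|_{L^2(\Rn)}.
\]
Stability and \eqref{E0} mean that $\bS$ equilibrates $\bb$ and that
\begin{equation}\label{flow}
 |\bX|\le\sigma_y,\qquad\bX:\dot\bP=\sigma_y|\dot\bP|\quad\text{a.e.},\qquad
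 \text{where }\bX=\bS_D-2\g\bP.
\end{equation}
Moreover, \eqref{rateid} and Lemma \ref{le:localev} give
\begin{equation}\label{ratebound}
 |\dot y_\d|_\d+\|\dot\bu\|_{H^1}+\|\dot\bP\|_2\le C\|\dot\bb\|_2.
\end{equation}

\begin{theorem}[Rate of convergence]\label{thm:rate}
Assume \eqref{L} and \eqref{ratehyp}, and let
$e_\d=\max_t\|y_\d(t)-y(t)\|_{\mc T_\d}$. For small $\d$ the following holds.
\begin{enumerate}[a)]
\item $e_\d\le C\d^\theta$, where $\theta>0$ depends only on $\O,\o,\alpha,\beta,\g$.
\item $e_\d\le C\int_0^T\big(\varpi_\d(\dot y)+\d\|\dot\bb\|_2\big)\dd t$. In particular,
$e_\d\le C\d^{1/2}$ if the $BV(\O)\cap L^\infty(\O)$ norm of $(\nabla\dot\bu,\dot\bP)$ is
integrable in time.
\item Let $\r_\d=\d^{-n}\r(\cdot/\d)$ for a fixed kernel $\r$. There are $\O,\o,T,\bb$ for
which $y$ has the regularity in b) and $e_\d\ge c\d^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
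\emph{Step 1: the residual.} Let $y\in Q_0$ be any state whose stress equilibrates a
load $\bb$. For $\hat y=(\bw,\bQ)\in Q_\d$ set
$R(\hat y)=2(Z_\d y,Z_\d\hat y)_{\mc H_\d}+(\bS,\bQ)-(\bb,\bw)$. We claim that
\begin{equation}\label{res}
 |R(\hat y)|\le C\big(\varpi_\d(y)+\d\|\bb\|_2\big)|\hat y|_\d.
\end{equation}
Write $\varpi=\varpi_\d(y)$ and let $N_r$ be the $r$-neighborhood of $\p\O$. In each of
finitely many charts, a translation of length $C\d$ moves $N_{k\d}$ out of $\O$. Hence
$\|f\|_{L^2(N_{k\d})}\le C\varpi$ for every fixed $k$. The reflected extension of $\bu$
then satisfies $\|\nabla\tilde\bu\|_{L^2(N_\d)}\le C\varpi$. As $m=n$ outside $N_\d$,
\eqref{cons} gives $\|Z_\d y-\iota_\d\bE\|_{\mc H_\d}\le C\varpi$.

Let $\bA$ be the mollification at scale $\d$ of $1_{\O\setminus N_{3\d}}\bE$, so that
$\|\bE-\bA\|_2+\d\|\nabla\bA\|_2\le C\varpi$. Below, $\simeq$ denotes equality up to
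$C\varpi|\hat y|_\d$. No bond starting in $\supp\bA$ leaves $\O$, so \eqref{test} yields
\[
 2(Z_\d y,Z_\d\hat y)_{\mc H_\d}\simeq(\bS_\d(\hat y),\bA)
 =(\mc D(\bw),[\bA^\sharp])_{\r_\d}-(\CC\bA,\bQ).
\]
Let $\bv\in V^1$ be associated with $\hat y$ by Lemma \ref{le:comp}. By \eqref{parts},
replacing $\bw$ by $\bv$ costs at most
$C\|\bw-\bv\|_2\|\nabla\bA\|_2\le C\varpi|\hat y|_\d$. In \eqref{parts} for $\bv$,
integrate by parts and replace $\bA^\sharp(\bx-t\bh)$ by $\bA^\sharp(\bx)$, at the cost
$C\d\|\nabla\bA\|_2\|\nabla^s\bv\|_2$. By \eqref{moments} and \eqref{h1} we obtain
\[
 2(Z_\d y,Z_\d\hat y)_{\mc H_\d}\simeq(\CC\bA,\nabla^s\bv-\bQ)\simeq(\bS,\nabla^s\bv-\bQ)
 =(\bb,\bv)-(\bS,\bQ).
\]
Thus $R(\hat y)\simeq(\bb,\bv-\bw)$, which proves \eqref{res}.

\emph{Step 2: upper bounds.} Let $R_t$ be the residual of $(y(t),\bb(t))$ and
$\zeta=y_\d-y$. By \eqref{S}--\eqref{E} and by \eqref{flow}, respectively,
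\begin{align*}
 2B_\d(y_\d,\dot\zeta)-(\bb,\dot\bu_\d-\dot\bu)&\le H(\dot\bP)-H(\dot\bP_\d),\\
 2B_\d(y,\dot\zeta)-(\bb,\dot\bu_\d-\dot\bu)&=R_t(\dot\zeta)-(\bX,\dot\bP_\d-\dot\bP)
 \ge R_t(\dot\zeta)+H(\dot\bP)-H(\dot\bP_\d).
\end{align*}
Therefore $|\zeta(t)|_\d^2\le-\int_0^tR_\tau(\dot\zeta)\dd\tau$. By \eqref{res},
\eqref{ratebound}, and \eqref{h1}, $e_\d^2\le C(\sup_t\varpi_\d(y(t))+\d)$. Part a) now
follows from Lemma \ref{le:reg}.

Alternatively, integrate by parts in time. We have $R_0=0$, and $\dot R_t$ is the
residual of $(\dot y(t),\dot\bb(t))$, to which \eqref{res} applies. This gives the first
bound in b). For the second, use
$\|f(\cdot+\bh)-f\|_{L^2(\Rn)}^2\le C|\bh|\,\|f\|_\infty\|f\|_{BV(\O)}$.

\emph{Step 3: optimality.} Let $\O=(-1,1)^n$ and $\o=\O\cap\{x_n<0\}$, and let
$\eta\in C_c^\infty(\O)$ equal $1$ in $(-1/2,1/2)^n$. Put
$\bu(t)=t\,\eta\,x_n^+\be_1$ and $\bP=\bo$. Let $\bb=-\div\CC\nabla^s\bu$ in $\{x_n>0\}$ and
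$\bb=\bo$ in $\o$. For small $T$ we have $|\bS_D|\le\sigma_y$, so that this is the local
evolution. It has the regularity in b).

Take $\bw=\d\chi(x_n/\d)\phi(x_1,\dots,x_{n-1})\be_1$, with $\chi(r)=(r-r^2)^+$ and
$\phi\ge0$ smooth, nonzero, and supported in $(-1/4,1/4)^{n-1}$. Then
$\|\bw\|_{H^1}\le C\d^{1/2}$. Since $(\bb,\bw)=0$, \eqref{S} gives
$B_\d(y_\d,(\bw,\bo))=0$. Within distance $\d$ from $\supp\bw$, the strain $\mc D(\bu)$ is
odd in $z_1$, so that $\mf D_\d(\bu)=0$. Hence
\[
 B_\d(y(T),(\bw,\bo))=\alpha(\mc D(\bu(T)),\mc D(\bw))_{\r_\d}
 =-\alpha T\int_\O w_1(\bx)\int_{\Rn}\r_\d(\bh)\frac{h_1^2}{|\bh|^4}(|h_n|-|x_n|)^+\dd\bh\dd\bx.
\]
By scaling, the last expression equals $-c\d$ with $c>0$. So
$c\d=B_\d(\zeta(T),(\bw,\bo))\le Ce_\d\,\d^{1/2}$.
\end{proof}

\appendix

\section{Auxiliary result on regularity}

The next lemma combines higher integrability with difference quotients. Both tools are
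well known in elastoplasticity; compare \cite{HMW,Knees}.

\begin{lemma}[Regularity of the local evolution]\label{le:reg}
In the setting of Subsection \ref{se:rates}, $\sup_t\varpi_\d(y(t))\le C\d^{2\theta}$ for
small $\d$, where $\theta>0$ depends only on $\O,\o,\alpha,\beta,\g$.
\end{lemma}

\begin{proof}
\emph{Step 1: higher integrability.} By the definition of $\bX$,
\[
 \bP=\frac{2\mu(\nabla^s\bu)_D-\bX}{2(\mu+\g)},\qquad
 \bS=\CC'\nabla^s\bu+\frac{\mu}{\mu+\g}\bX,\qquad
 \CC'\bA=2\beta(\tr\bA)\bI+\frac{2\mu\g}{\mu+\g}\bA_D.
\]
Let $p_*=2n/(n+2)$ and fix $p_0>2$ with $p_0'>p_*$. On $V^1$ we have
$\|\bv\|_2\le C\|\nabla\bv\|_{p_0'}$. As $\bX$ is bounded, the Hahn--Banach theorem gives
$\bG$, bounded in $L^{p_0}$ uniformly in time, with
$(\CC'\nabla^s\bu,\nabla^s\bv)=(\bG,\nabla\bv)$ for all $\bv\in V^1$.

Let $\bx\in\overline\O$, let $r$ be small, and write $U_r=\O\cap B(\bx,r)$. The
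Sobolev--Poincar\'e inequality in a Lipschitz chart gives
$\|\bu-\bc\|_{L^2(U_{3r})}\le C\|\nabla\bu\|_{L^{p_*}(U_{Lr})}$ for some $\bc\in\Rn$ and
$L=L(\O)$. If $B(\bx,2r)$ meets $\o$, then $|\o\cap U_{3r}|\ge cr^n$, and we can and do
take $\bc=\bo$. For a cutoff $\eta$ between $B(\bx,r)$ and $B(\bx,2r)$ we then have
$\eta(\bu-\bc)\in V^1$. Testing with $\eta^2(\bu-\bc)$ and using \eqref{korn} for
$\eta(\bu-\bc)$, we get
\[
 r^{-n}\int_{U_r}|\nabla\bu|^2\le C\Big(r^{-n}\int_{U_{Lr}}|\nabla\bu|^{p_*}\Big)^{2/p_*}
 +Cr^{-n}\int_{U_{2r}}|\bG|^2.
\]
This is a reverse H\"older inequality for $1_\O|\nabla\bu|$. By Gehring's lemma
\cite[Ch.~V, Prop.~1.1]{Giaquinta}, there is $p\in(2,p_0]$, depending only on
$n,p_0,L$ and the above constant, with $\|\nabla\bu\|_p\le C(\|\nabla\bu\|_2+\|\bG\|_p)$.
Hence $f=(\bu,\nabla\bu,\bP)$ is bounded in $L^p$, uniformly in time.

\emph{Step 2: differences.} Let $|\bh|\le\d<1$, $\Delta f=f(\cdot+\bh)-f$,
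$\kappa=\d^{1/2}$, and $\Gamma=\p\O\cup\p\o$. Set
$\eta=1_\O\min\{1,(\dist(\cdot,\Gamma)/\kappa-1)^+\}$. The field
$\bv=\eta^2\Delta\dot\bu$ and its translate $\bv(\cdot-\bh)$ belong to $V^1$, so that
$(\Delta\bS,\nabla^s\bv)=(\Delta\bb,\bv)$. By \eqref{flow},
$\Delta\bX:\Delta\dot\bP\ge0$ on $\supp\eta$. Therefore
\[
 \frac{\mathrm d}{\mathrm dt}\int_\O\eta^2\Big(\frac12\CC\Delta\bE:\Delta\bE+\g|\Delta\bP|^2\Big)
 \le\int_\O\eta^2\Delta\bS:\nabla^s\Delta\dot\bu
 \le C\Big(\|\bb\|_2+\frac{\|\bS\|_2}\kappa\Big)\d\|\nabla\dot\bu\|_2.
\]
Integrate in time and use \eqref{ratebound} and Korn's inequality for $\eta\Delta\bu$.
This gives $\|\eta\Delta f\|_2^2\le C\d/\kappa$. The $3\kappa$-neighborhood of $\Gamma$ has
measure at most $C\kappa$, so by Step 1 the integral of $|f|^2$ over it is at most
$C\kappa^{1-2/p}$. Altogether $\varpi_\d(y(t))^2\le C\d^{1/2-1/p}$.
\end{proof}

\section{Duality lemma}

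The inequality below is classical when the boundary is smooth, or regular enough where
its clamped and free parts meet \cite{DDM,FG,KT}. We need it for arbitrary Lipschitz
sets $\o\subset\O$. Localization and translation are standard in this context; see
\cite{Mora}. To decouple $\p\O$ from $\p\o$ we first extend the displacement by
averaging Piola transforms. This idea is borrowed from the extension of differential
forms in \cite{HLZ}, which builds on \cite{Stein}.

\begin{lemma}[Extension]\label{le:ext}
Each $\bu\in BD(\O)$ with $\div\bu\in L^{n'}(\O)$ has a compactly supported extension
$\tilde\bu\in BD(\Rn)$ with $\div\tilde\bu\in L^{n'}(\Rn)$ and
$|\nabla^s\tilde\bu|(\p\O)=0$.
\end{lemma}

\begin{proof}
Since $BD\subset L^{n'}$, the hypotheses and the conclusions are preserved under
multiplication by cutoff functions. We may hence replace $\O$ by the epigraph
$O=\{x_n>g(x_1,\dots,x_{n-1})\}$ of an $L$-Lipschitz function and assume that $\bu$ has
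bounded support.

Outside $\overline O$ let $d$ be a regularized distance \cite[Ch.~VI, Thm.~2]{Stein}. It
is smooth and comparable to $\dist(\cdot,O)$, and $|\nabla d|+d|\nabla^2d|\le C$.
Multiplying by a constant, we assume $d\ge g-x_n$. Let $U=B((L+3)\be_n,1)$ and
$U_\bx=\bx+d(\bx)U$. Then $U_\bx\subset O$, and its points have distance comparable to
$d(\bx)$ both from $\bx$ and from $\p O$. Choose $\psi\in C_c^\infty(U)$ with
$\int\psi k=k(\bo)$ for all polynomials $k$ of degree at most two. For
$\bx\notin\overline O$ put
\[
 \tilde\bu(\bx)=\int_U\psi(\ba)\big((1+\ba\cdot\nabla d(\bx))\bI-\ba\otimes\nabla d(\bx)\big)\,
 \bu(\bx+d(\bx)\ba)\dd\ba.
\]
By the choice of $\psi$, this formula reproduces affine fields.

Assume first that $\bu$ is smooth on $\overline O$. Differentiation gives
\[
 \div\tilde\bu(\bx)=\int_U\psi(\ba)(1+\ba\cdot\nabla d(\bx))(\div\bu)(\bx+d(\bx)\ba)\dd\ba.
\]
Changing variables to $\bx+d(\bx)\ba$ and differentiating the kernel instead, we find
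$|\tilde\bu|+d|\nabla\tilde\bu|\le Cd^{-n}\int_{U_\bx}|\bu|$ at $\bx$. Subtracting
constants from $\bu$ shows that the extension is Lipschitz in $\Rn$. Subtracting
infinitesimal rigid displacements and using the Poincar\'e inequality of $BD(U_\bx)$
\cite{Temam} shows that $|\nabla^s\tilde\bu|\le Cd^{-n}\int_{U_\bx}|\nabla^s\bu|$ at $\bx$.
Let $N_r$ be the open $r$-neighborhood of $\p O$. By Jensen's inequality and Fubini's
theorem, for $0<r\le\infty$,
\[
 \int_{\Rn}|\tilde\bu|\le C\int_O|\bu|,\qquad
 \int_{\Rn}|\div\tilde\bu|^{n'}\le C\int_O|\div\bu|^{n'},\qquad
 \int_{N_r}|\nabla^s\tilde\bu|\le C\int_{O\cap N_{Cr}}|\nabla^s\bu|.
\]

For general $\bu$, apply these bounds to $\int\varphi(\ba)\bu(\cdot+t\ba)\dd\ba$, where
$\varphi\in C_c^\infty(U)$ is a probability density, and let $t\to0$. By lower
semicontinuity, $\tilde\bu\in BD(\Rn)$, $\div\tilde\bu\in L^{n'}(\Rn)$, and
$|\nabla^s\tilde\bu|(N_r)\le C|\nabla^s\bu|(O\cap N_{2Cr})$. The last quantity tends to
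zero with $r$.
\end{proof}

\begin{lemma}[Stress-strain duality]\label{le:dual}
Assume \eqref{L} and $\g=0$. Let $\bT$ equilibrate $\bb\in L^n(\O,\Rn)$, with
$\bT_D\in L^\infty$. Then $\bT\in L^p(\O\setminus\o)$ for all $p<\infty$, and
\begin{equation}\label{dual}
 (\bb,\bu)-(\bT,\bE)\le\|\bT_D\|_\infty|\bP|(\O)\qquad\forall(\bu,\bP)\in Q_0.
\end{equation}
\end{lemma}

\begin{proof}
Extend $\bT$ and $\bb$ by zero. Let $O$ be the complement of $\overline\o$ in a large
ball, which is a Lipschitz set. Test functions in $O$ restrict to elements of $V^1$, so
that $\frac1n\nabla\tr\bT=-\bb-\div\bT_D$ in $O$. The right-hand side belongs to
$W^{-1,p}(O)$ for all $1<p<\infty$, and the Ne\v{c}as lemma gives the first assertion.

In $\o$ we have $\tr\bE=\div\bu=0$. Replacing $\bT$ by $\bT_D$ in $\o$ thus affects neither
equilibrium nor \eqref{dual}, and we may assume that $\bT\in L^n(\O)$.

Extend $\bu$ by Lemma \ref{le:ext}, keeping the name. Outside $\O$ put
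$\bE=\frac1n(\div\bu)\bI$ and $\bP=(\nabla^s\bu)_D$. Then
\begin{equation}\label{triple}
 \nabla^s\bu=\bE+\bP\ \text{ in }\Rn,\qquad\bu,\bE\in L^{n'},\qquad\tr\bP=0,\qquad
 |\bP|(\p\O)=0,\qquad\bu=\bo\ \text{ in }\o.
\end{equation}
For a cutoff $\phi\ge0$, the triple $(\phi\bu,\phi\bE+\bu\odot\nabla\phi,\phi\bP)$ again
satisfies \eqref{triple}, where $\odot$ is the symmetrized tensor product. Both sides of
\eqref{dual} are additive under a partition of unity on $\overline\O$. It hence suffices
to prove \eqref{dual} for triples \eqref{triple} supported either away from
$\overline\o$ or in a ball $B(\bx_0,\ell/2)$ with $\bx_0\in\overline\o$. Here
$\ell,\vartheta,\bxi$ are given by \eqref{cone} for $\o$, and $\bxi$ is arbitrary in the
first case.

Let $\varphi\in C_c^\infty(B(\bxi,\vartheta))$ be a probability density and
$\bu_t=\int\varphi(\ba)\bu(\cdot+t\ba)\dd\ba$. Define $\bE_t$ and $\bP_t$ by the same
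convolution. For small $t>0$ the field $\bu_t$ is smooth and vanishes in $\o$. By
equilibrium,
\[
 (\bb,\bu_t)-(\bT,\bE_t)=(\bT_D,\bP_t)\le\|\bT_D\|_\infty\,|\bP|\big(\O+B(\bo,2t)\big).
\]
As $t\to0$, we have $\bu_t\to\bu$ and $\bE_t\to\bE$ in $L^{n'}$, while the last factor
tends to $|\bP|(\overline\O)=|\bP|(\O)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG}
{\sc C.~Amrouche and V.~Girault}, {\em Decomposition of vector spaces and application to
the Stokes problem in arbitrary dimension}, Czechoslovak Math. J., 44 (1994), 109--140.

\bibitem{BMR}
{\sc S.~Bartels, A.~Mielke, and T.~Roub\'\i\v{c}ek}, {\em Quasi-static small-strain
plasticity in the limit of vanishing hardening and its numerical approximation}, SIAM J.
Numer. Anal., 50 (2012), 951--976.

\bibitem{DDM}
{\sc G.~Dal Maso, A.~DeSimone, and M.~G. Mora}, {\em Quasistatic evolution problems for
linearly elastic--perfectly plastic materials}, Arch. Ration. Mech. Anal., 180 (2006),
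237--291.

\bibitem{DMT}
{\sc Q.~Du, T.~Mengesha, and X.~Tian}, {\em $L^p$ compactness criteria with an application
to variational convergence of some nonlocal energy functionals}, arXiv:1801.08000.

\bibitem{FG}
{\sc G.~A. Francfort and A.~Giacomini}, {\em Small-strain heterogeneous elastoplasticity
revisited}, Comm. Pure Appl. Math., 65 (2012), 1185--1241.

\bibitem{GL}
{\sc A.~Giacomini and L.~Lussardi}, {\em Quasi-static evolution for a model in strain
gradient plasticity}, SIAM J. Math. Anal., 40 (2008), 1201--1245.

\bibitem{Giaquinta}
{\sc M.~Giaquinta}, {\em Multiple integrals in the calculus of variations and nonlinear
elliptic systems}, Princeton University Press, 1983.

\bibitem{HST}
{\sc Z.~Han, J.~Scott, and X.~Tian}, {\em On optimal convergence rates for parametrized
variational problems with applications to nonlocal models}, arXiv:2611.09011.

\bibitem{Har}
{\sc D.~Harutyunyan}, {\em Singularity removal in nonlocal operator inequalities on uniform
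domains: A $(Q,1)\Rightarrow(\Omega,\rho)$ theorem}, arXiv:2610.39437.

\bibitem{HMW}
{\sc R.~Herzog, C.~Meyer, and G.~Wachsmuth}, {\em Integrability of displacement and
stresses in linear and nonlinear elasticity with mixed boundary conditions}, J. Math.
Anal. Appl., 382 (2011), 802--813.

\bibitem{HLZ}
{\sc R.~Hiptmair, J.~Li, and J.~Zou}, {\em Universal extension for Sobolev spaces of
differential forms and applications}, J. Funct. Anal., 263 (2012), 364--382.

\bibitem{Knees}
{\sc D.~Knees}, {\em On global spatial regularity and convergence rates for time-dependent
elasto-plasticity}, Math. Models Methods Appl. Sci., 20 (2010), 1823--1858.

\bibitem{KT}
{\sc R.~Kohn and R.~Temam}, {\em Dual spaces of stresses and strains, with applications to
Hencky plasticity}, Appl. Math. Optim., 10 (1983), 1--35.

\bibitem{Krejci}
{\sc P.~Krej\v{c}\'\i}, {\em Hysteresis, convexity and dissipation in hyperbolic
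equations}, Gakk\=otosho, Tokyo, 1996.

\bibitem{KMS}
{\sc M.~Kru\v{z}\'ik, C.~Mora-Corral, and U.~Stefanelli}, {\em Quasistatic elastoplasticity
via Peridynamics: existence and localization}, Contin. Mech. Thermodyn., 30 (2018),
1155--1184; arXiv:1711.03870.

\bibitem{MD}
{\sc T.~Mengesha and Q.~Du}, {\em On the variational limit of a class of nonlocal
functionals related to peridynamics}, Nonlinearity, 28 (2015), 3999--4035.

\bibitem{MR}
{\sc A.~Mielke and T.~Roub\'\i\v{c}ek}, {\em Rate-independent systems. Theory and
application}, Springer, New York, 2015.

\bibitem{MRS}
{\sc A.~Mielke, T.~Roub\'\i\v{c}ek, and U.~Stefanelli}, {\em $\Gamma$-limits and
relaxations for rate-independent evolutionary problems}, Calc. Var. Partial Differential
Equations, 31 (2008), 387--416.

\bibitem{Mora}
{\sc M.~G. Mora}, {\em Relaxation of the Hencky model in perfect plasticity}, J. Math.
Pures Appl., 106 (2016), 725--743.

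\bibitem{Ponce}
{\sc A.~C. Ponce}, {\em An estimate in the spirit of Poincar\'e's inequality}, J. Eur.
Math. Soc., 6 (2004), 1--15.

\bibitem{Scott}
{\sc J.~M. Scott}, {\em Nonlocal geometric rigidity inequalities and the justification of
linearized peridynamics}, arXiv:2610.28268.

\bibitem{Silling}
{\sc S.~A. Silling}, {\em Reformulation of elasticity theory for discontinuities and
long-range forces}, J. Mech. Phys. Solids, 48 (2000), 175--209.

\bibitem{Stein}
{\sc E.~M. Stein}, {\em Singular integrals and differentiability properties of functions},
Princeton University Press, 1970.

\bibitem{Suquet}
{\sc P.-M. Suquet}, {\em Sur les \'equations de la plasticit\'e: existence et
r\'egularit\'e des solutions}, J. M\'ecanique, 20 (1981), 3--39.

\bibitem{Temam}
{\sc R.~Temam}, {\em Mathematical problems in plasticity}, Gauthier-Villars, Paris, 1985.

\end{thebibliography}
\end{document}
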